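\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LRR}{\mathbf{LRR}}
\newcommand{\LIRR}{\mathbf{LIRR}}
\newcommand{\Int}{\mathit{Int}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\units}{\mathcal{U}}
\newcommand{\red}{\mathbf{red}}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\Mod}{\mathfrak{M}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\hull}{hull}

\title{The Span Is Enough: A Short Proof of Consequence-Finding\\
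for Linear Integer/Real Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Kincaid, Koh, and Zhu: modulo
their weak theory of non-linear arithmetic, one can compute a finite description
of all polynomial inequalities entailed by a ground formula. The proof rests on
a locality property. In the least model of a conjunction, every non-negative
element and every integer is a linear combination of $1$ and the terms of that
conjunction. The model can therefore be built by a single loop, which runs
inside a fixed finite-dimensional space and stops by a dimension count. The
original development of cutting planes for infinite-dimensional cones is not
needed. The same argument also computes all entailed integrality constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

A system of linear inequalities has infinitely many linear consequences, but a
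finite list generates them all. Over the reals this is Farkas' lemma, and over
the integers the list can be found with cutting planes. No such list can be
computed for polynomial constraints over the integers, where it is undecidable
whether $0\le -1$ is a consequence~\cite{Mat70}.

Kincaid, Koh, and Zhu~\cite{KKZ} recover the finite list by weakening the
theory. Their theory of \emph{linear integer/real rings}, $\LIRR$, has the
axioms of commutative rings together with linear axioms for an order and an
integer predicate. Their main theorem states that, for any ground formula $F$
and any subset $X$ of its symbols, the set
\[
  \Cn_X(F)=\{q\in\Q[X] : F\models_{\LIRR} 0\le q\}
\]
is the sum of an ideal and a finitely generated cone, and that generators for
both can be computed.

Their proof is the only one we know of. It calls such a sum an \emph{algebraic
cone}, and develops algorithms for these infinite-dimensional objects. Its
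longest part concerns the integer predicate. To close an algebraic cone under
cutting planes, it pulls the cone back along a ring homomorphism, restricts to
linear polynomials, computes an integer hull, and pushes the result forward. It
then proves that this round trip yields the closure. An outer loop alternates
the round trip with an inner loop that finds implied equations, and both loops
terminate by Hilbert's basis theorem.

This paper proves the theorem without that machinery. Given a conjunction, let
$V$ be the linear span of $1$ and the polynomials in its positive atoms. We keep
all reasoning about order and integrality inside $V$, with two benefits:
\begin{itemize}
\item Once the integer terms have been given names, the textbook integer hull
  applies as it stands. No cone has to be moved from one ring to another.
\item One loop suffices. Each round but the last finds a new independent
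  equation in $V$, so there are at most $\dim V+1$ rounds.
\end{itemize}

The reason nothing is lost is a one-line observation. Suppose that $K\subseteq
V$ is a cone and $I$ is an ideal with $I\cap V\subseteq K$. Then an element of
$V$ that is congruent modulo $I$ to a member of $K$ is itself in $K$. Hence the
axioms of order and integrality can be checked in $V$ and then hold in the whole
quotient ring (Lemma~\ref{lem:locality}).

For negation, disjunction, and projection we use the same classical devices
as~\cite{KKZ}: least models, tag variables, and elimination orders. The last two
are combined in a single identity (Lemma~\ref{lem:elim}). That identity holds
for arbitrary sets in place of cones, so it also yields the polynomials that $F$
forces to be integers, which the procedure of~\cite{KKZ} does not compute.

Section~\ref{sec:background} lists the textbook results that we assume, all of
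which are also background for~\cite{KKZ}. Section~\ref{sec:lirr} contains the
whole proof and ends with the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:related} compares the argument with earlier work.

\section{Background}\label{sec:background}

All linear spaces are over $\Q$, and all sets of variables are finite. For a set
$T$ of polynomials, $\spn(T)$, $\cone(T)$, and $\lat(T)$ consist of the linear
combinations of $T$ with rational, non-negative rational, and integer
coefficients, respectively. The ideal generated by $T$ is $\ideal{T}$. Sums of
sets are taken elementwise.

\subsection{Commutative algebra}\label{sec:algebra}

We need two facts about Gr\"obner bases~\cite[Ch.~2--3]{CLO}. First, from
generators of an ideal $J$ and a monomial order one can compute a Gr\"obner
basis $G$ of $J$. The normal form map $\red_G$ is computable and linear, its
kernel is $J$, and $q-\red_G(q)\in J$ for all $q$. Thus for any set $M$ of
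polynomials,
\begin{equation}\label{eq:member}
  q\in J+M \iff \red_G(q)\in\red_G(M).
\end{equation}

Second, let $X$ be a subset of the variables. An \emph{elimination order} for
$X$ ranks every monomial that involves a variable outside $X$ above every
monomial over $X$. Any monomial order over $X$ extends to one. For such an
order, $\red_G$ maps $\Q[X]$ into itself, and $G\cap\Q[X]$ is a Gr\"obner basis
of $J\cap\Q[X]$.

\subsection{Polyhedral theory}\label{sec:polyhedra}

A \emph{cone} is a set $K$ with $K=\cone(K)$. The largest linear space inside
$K$ is $\units(K)=K\cap -K$. A \emph{lattice} is a set $\lat(T)$ with $T$
finite.

For finitely generated cones, and likewise for lattices, one can decide
membership and compute generators of sums, linear images, and intersections with
subspaces. One can also compute $\units(K)$. These are standard operations in
finite dimension~\cite[Ch.~4--8]{Sch86}. They apply to polynomials because
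finitely many generators involve only finitely many monomials. In particular,
intersecting with $\Q[X]$ means requiring certain coefficients to vanish.

Let $S$ be a set of variables, and put $W=\spn(S\cup\{1\})$ and
$L=\lat(S\cup\{1\})$. \emph{Rounding} is the rule
\[
  \text{from } s+r \text{ derive } s+\floor{r}
  \qquad (s\in L,\ r\in\Q).
\]
An \emph{integer solution} of a cone $C\subseteq W$ is a point of $\Z^S$ at
which every member of $C$ is non-negative. Define
\[
  \hull(C)=\{w\in W : w(a)\ge 0 \text{ for every integer solution } a
  \text{ of } C\}.
\]
This is a cone containing $C$. It is closed under rounding, since members of $L$
take integer values on $\Z^S$. The following is the classical theorem on cutting
planes for rational polyhedra, phrased in terms of valid inequalities.

\begin{theorem}[Chv\'atal~\cite{Chv73}, Schrijver~\cite{Sch80}; see
{\cite[Ch.~23]{Sch86}}]\label{thm:cs}
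Let $C\subseteq W$ be a finitely generated cone containing $1$. Then $\hull(C)$
is finitely generated, and its generators can be computed. If $C$ has an integer
solution, then every member of $\hull(C)$ can be derived from $C$ by finitely
many non-negative combinations and roundings. Otherwise $-1$ can be so derived.
\end{theorem}

\section{Linear Integer/Real Rings}\label{sec:lirr}

Section~\ref{sec:theory} describes the models of the theory and a normal form
for formulas. Section~\ref{sec:sat} builds the least model of a conjunction,
which settles its satisfiability and its consequences together.
Section~\ref{sec:conseq} passes to arbitrary formulas.

\subsection{The theory and its models}\label{sec:theory}

The definitions are those of~\cite{KKZ}. The theory $\LRR$ of \emph{linear real
rings} has the signature $(0,1,+,\cdot,\le)$. Its axioms describe a commutative
ring with $0\ne1$ in which every integer $n\ge1$ is invertible, and a partial
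order satisfying
\[
  0\le 1,\qquad x\le y\Rightarrow x+z\le y+z,\qquad
  0\le nx\Rightarrow 0\le x\quad(n\ge1).
\]
The theory $\LIRR$ adds a predicate $\Int$, which holds of $1$, is closed under
sums and additive inverses, and satisfies
\[
  \Int(x)\land 0\le nx+m\ \Rightarrow\ 0\le x+\floor{m/n}
  \qquad(m,n\in\Z,\ n\ge1).
\]
A translation-invariant order is determined by its non-negative elements. So a
model of $\LIRR$ is the same thing as a ring $A$ with a set $A_+$ of
non-negative elements and a set $A_\Z$ of integers such that:
\begin{itemize}
\item[(M1)] $A$ is a non-zero commutative $\Q$-algebra;
\item[(M2)] $A_+$ is a cone, $1\in A_+$, and $\units(A_+)=\{0\}$;
\item[(M3)] $A_\Z$ is an additive subgroup containing $1$;
\item[(M4)] if $a\in A_\Z$, $r\in\Q$, and $a+r\in A_+$, then
  $a+\floor{r}\in A_+$.
\end{itemize}
The models of $\LRR$ are described by (M1) and (M2). In such a model the
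rationals have their usual order, so setting $A_\Z=\Z$ gives a model of $\LIRR$.
The two theories therefore agree on entailments that do not mention $\Int$. From
now on we work modulo $\LIRR$.

A \emph{ground formula} over a set $Y$ of constant symbols is a Boolean
combination of atoms $p\le q$, $p=q$, and $\Int(p)$, with $p,q\in\Q[Y]$. A model
gives a value to each symbol, and so defines a homomorphism $\Q[Y]\to A$.

We normalize a formula as follows. Replace each atom $\Int(t)$ by $\Int(y_t)$,
where $y_t$ is a fresh symbol added to $Y$, and conjoin $y_t=t$ to the whole
formula. The models of the result are exactly the old models extended by
$y_t=t$, so satisfiability and consequences over the old symbols are unchanged.
Next write each equation as two inequalities and each inequality as $0\le p$,
and pass to disjunctive normal form. Each disjunct is then a \emph{cube}
\begin{equation}\label{eq:cube}
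  D=H\land\lnot\alpha_1\land\dots\land\lnot\alpha_k,
  \qquad
  H=\bigwedge_{p\in P}0\le p\ \land\ \bigwedge_{s\in S}\Int(s),
\end{equation}
where the $\alpha_j$ are atoms, $P\subseteq\Q[Y]$ is finite, and
$S\subseteq Y$.

\subsection{Satisfiability modulo $\LIRR$}\label{sec:sat}

Fix a cube as in~\eqref{eq:cube}, and put
\[
  L=\lat(S\cup\{1\})\ \subseteq\ W=\spn(S\cup\{1\})\ \subseteq\
  V=\spn(P\cup S\cup\{1\}).
\]
Algorithm~\ref{alg:close} grows a cone $K\subseteq V$ of polynomials known to be
non-negative. Multiplication enters only through the question of which members
of $V$ lie in the ideal generated by the equations found so far.

\begin{algorithm}[ht]
\Input{Finite sets $P\subseteq\Q[Y]$ and $S\subseteq Y$}
\Output{Generators for an ideal $I\subseteq\Q[Y]$ and a cone $K\subseteq V$}
$K\gets\cone(P\cup\{1\})$\;
\While{true}{
  $K\gets K+\hull(K\cap W)$\label{ln:hull}\;
  $I\gets\ideal{\units(K)}$\;
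  \lIf{$I\cap V\subseteq K$}{\Return $(I,K)$}
  $K\gets K+(I\cap V)$\label{ln:eq}\;
}
\caption{Closure inside $V$}\label{alg:close}
\end{algorithm}

Every step is effective by Section~\ref{sec:background}. In particular,
$I\cap V$ is the kernel of the normal form map of $I$ restricted to the
finite-dimensional space $V$.

\begin{lemma}[Closure]\label{lem:close}
Algorithm~\ref{alg:close} stops within $\dim V+1$ rounds. Its output has the
following properties:
\begin{itemize}
\item[(a)] $P\cup\{1\}\subseteq K\subseteq V$, \ $\units(K)\subseteq I$, \ and
  \ $I\cap V\subseteq K$;
\item[(b)] $K$ is closed under rounding;
\item[(c)] in every model of $H$, the members of $I$ are zero, those of $K$ are
  non-negative, and those of $L$ are integers.
\end{itemize}
\end{lemma}
\begin{proof}
The cone $K$ only grows, and it stays in $V$. Line~\ref{ln:eq} adds a linear
space not contained in $K$, so it increases $\dim\units(K)$. This can happen at
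most $\dim V$ times. Property (a) can be read off the algorithm.

For (b), let $K_0$ be the value of $K$ at the start of the last round, so that
the output is $K=K_0+\hull(K_0\cap W)$. The second summand lies in the linear
space $W$, and hence
\[
  K\cap W=(K_0\cap W)+\hull(K_0\cap W)=\hull(K_0\cap W).
\]
This cone is closed under rounding, and rounding applies only to members of $W$.

For (c), fix a model of $H$, and let $C$ be the cone of polynomials that are
non-negative in it. The members of $L$ are integers by (M3), so $C$ is closed
under rounding by (M4). Also $-1\notin C$, by (M1) and (M2). Initially
$K\subseteq C$, and line~\ref{ln:hull} preserves this by Theorem~\ref{thm:cs}.
When $K\subseteq C$, the members of $\units(K)$ are zero by (M2), and so are all
members of the ideal $I$ that they generate. Thus line~\ref{ln:eq} preserves
$K\subseteq C$ too.
\end{proof}

Let $(I,K)$ be the output, and write a bar for images in $\Q[Y]/I$. Define a
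structure $\Mod$ by
\[
  A=\Q[Y]/I,\qquad A_+=\overline{K},\qquad A_\Z=\overline{L},
\]
with each symbol $y$ interpreted as $\bar y$. The next lemma is the heart of the
proof: the work done inside $V$ already makes $\Mod$ a model.

\begin{lemma}[Locality]\label{lem:locality}
If $1\notin I$, then $\Mod$ is a model of $\LIRR$ that satisfies $H$.
\end{lemma}
\begin{proof}
If $v\in V$ and $\bar v=\bar k$ for some $k\in K$, then
$v-k\in I\cap V\subseteq K$, and so $v\in K$. That is,
\begin{equation}\label{eq:local}
  v\in V \text{ and } \bar v\in\overline K \quad\Longrightarrow\quad v\in K.
\end{equation}
Conditions (M1) and (M3) are immediate, and $\overline K$ is a cone containing
$1$. To finish (M2), let $k\in K$ with $-\bar k\in\overline K$. Then $-k\in K$
by~\eqref{eq:local}, so $k\in\units(K)\subseteq I$ and $\bar k=0$. For (M4), let
$s\in L$ and $r\in\Q$ with $\bar s+r\in\overline K$. Then $s+r\in K$
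by~\eqref{eq:local}, so $s+\floor{r}\in K$ by Lemma~\ref{lem:close}(b). Finally,
$H$ holds because $P\subseteq K$ and $S\subseteq L$.
\end{proof}

\begin{theorem}[Cubes]\label{thm:cube}
The cube $D$ is satisfiable iff $1\notin I$ and $\Mod\models D$, and this
condition is decidable. If $D$ is satisfiable, then for all $q\in\Q[Y]$,
\begin{align*}
  D\models q=0 &\iff q\in I,\\
  D\models 0\le q &\iff q\in I+K,\\
  D\models\Int(q) &\iff q\in I+L.
\end{align*}
\end{theorem}
\begin{proof}
The conditions on the right say exactly that the respective atoms hold in
$\Mod$. They are decidable by~\eqref{eq:member}, so $\Mod\models D$ is
decidable, as is $1\notin I$. By Lemma~\ref{lem:close}(c), an atom that holds in
$\Mod$ holds in every model of $H$.

If $1\notin I$ and $\Mod\models D$, then $D$ is satisfiable by
Lemma~\ref{lem:locality}. Conversely, suppose that $D$ has a model. The atoms
$1=0$ and $\alpha_1,\dots,\alpha_k$ fail in that model of $H$, so they fail in
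$\Mod$. Thus $1\notin I$, and $\Mod$ is a model of $D$. It follows that $D$
entails an atom iff the atom holds in $\Mod$.
\end{proof}

\begin{example}
Let $u=(x-1)y$, and consider
\[
  H=\Int(x)\land\Int(z)\land 0\le 2x-1\land 0\le 3-2x\land 0\le 2z-1+u.
\]
Here $W=\spn(1,x,z)$ and $V=\spn(1,x,z,u)$. The algorithm takes two rounds.
\begin{center}
\begin{tabular}{cllc}
\toprule
Round & $K\cap W$ at the start & $\hull(K\cap W)$ & $I$\\
\midrule
1 & $\cone(1,\,2x-1,\,3-2x)$ & $\cone(1,\,\pm(x-1))$ & $\ideal{x-1}$\\
2 & $\cone(1,\,\pm(x-1),\,2z-1)$ & $\cone(1,\,\pm(x-1),\,z-1)$ & $\ideal{x-1}$\\
\bottomrule
\end{tabular}
\end{center}
In the first round, rounding gives $x=1$, and $I\cap V=\spn(x-1,u)$ supplies the
new equation $u=0$. In the second, rounding gives $z\ge1$ and no new equation
appears. The polynomials that $H$ forces to be non-negative are
$I+K=\ideal{x-1}+\cone(1,z-1)$.
\end{example}

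\subsection{Consequence-finding modulo $\LIRR$}\label{sec:conseq}

A formula entails an atom iff all of its cubes do. It remains to intersect the
sets given by Theorem~\ref{thm:cube} with one another and with $\Q[X]$. One
Gr\"obner basis does both.

\subsubsection{Intersection and projection}

Let $I_1,\dots,I_n$ be ideals of $\Q[Y]$, given by finitely many generators, and
let $X\subseteq Y$. Take fresh variables $e_1,\dots,e_n$. Let $J$ be the ideal
of $\Q[Y,e_1,\dots,e_n]$ generated by $1-\sum_i e_i$ and by the products $e_iz$,
where $1\le i\le n$ and $z$ is a generator of $I_i$. Let $G$ be a Gr\"obner
basis of $J$ under an elimination order for $X$.

\begin{lemma}[Elimination]\label{lem:elim}
For any sets $M_1,\dots,M_n\subseteq\Q[Y]$, with $M=e_1M_1+\dots+e_nM_n$,
\[
  \Q[X]\cap\bigcap_{i=1}^n(I_i+M_i)
  =\bigl(J\cap\Q[X]\bigr)+\bigl(\red_G(M)\cap\Q[X]\bigr).
\]
\end{lemma}
\begin{proof}
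($\subseteq$) Let $q\in\Q[X]$, and suppose that for each $i$ we have
$q=z_i+m_i$ with $z_i\in I_i$ and $m_i\in M_i$. Then
\[
  q=\Bigl(1-\sum_i e_i\Bigr)q+\sum_i e_iz_i+\sum_i e_im_i\in J+M,
\]
so $\red_G(q)\in\red_G(M)$ by~\eqref{eq:member}. Since $\red_G(q)\in\Q[X]$, the
sum $q=(q-\red_G(q))+\red_G(q)$ has the required form.

($\supseteq$) A member $q$ of the right side lies in $\Q[X]$ and in
$J+\red_G(M)=J+M$. Fix $i$, and substitute $1$ for $e_i$ and $0$ for every other
$e_j$. This leaves $q$ unchanged, maps $J$ into $I_i$, and maps $M$ into $M_i$.
Hence $q\in I_i+M_i$.
\end{proof}

The case $n=0$ is included: then $J=\ideal{1}$, $M=\{0\}$, and both sides equal
$\Q[X]$.

\subsubsection{The consequence-finding theorem}

\begin{theorem}[Consequence-finding]\label{thm:main}
Given a ground formula $F$ over $Y$ and a set $X\subseteq Y$, one can compute
finite sets $Z,N,B\subseteq\Q[X]$ such that, with $\ideal{Z}$ taken in $\Q[X]$,
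\begin{align*}
  \{q\in\Q[X] : F\models_{\LIRR} q=0\} &= \ideal{Z},\\
  \{q\in\Q[X] : F\models_{\LIRR} 0\le q\} &= \ideal{Z}+\cone(N),\\
  \{q\in\Q[X] : F\models_{\LIRR} \Int(q)\} &= \ideal{Z}+\lat(B).
\end{align*}
The output is reduced: $Z$ is a Gr\"obner basis, and the members of $N$ and $B$
are in normal form with respect to $Z$. If $F$ does not mention $\Int$, then the
first two equations also hold modulo $\LRR$.
\end{theorem}
\begin{proof}
Normalize $F$ as in Section~\ref{sec:theory}, and use Theorem~\ref{thm:cube} to
discard the unsatisfiable cubes. Let $(I_i,K_i,L_i)$, for $1\le i\le n$, be the
ideals, cones, and lattices of the cubes that remain. By Theorem~\ref{thm:cube},
the three sets on the left are $\Q[X]\cap\bigcap_i(I_i+M_i)$ with $M_i=\{0\}$,
$M_i=K_i$, and $M_i=L_i$, respectively. By Lemma~\ref{lem:elim} we may take
$Z=G\cap\Q[X]$, and take $N$ and $B$ to be generators of the cone and the
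lattice
\[
  \red_G\Bigl(\sum_i e_iK_i\Bigr)\cap\Q[X]
  \qquad\text{and}\qquad
  \red_G\Bigl(\sum_i e_iL_i\Bigr)\cap\Q[X].
\]
These generators are computable by Section~\ref{sec:polyhedra}. They are normal
forms for $G$, and hence for $Z$, which is a Gr\"obner basis by
Section~\ref{sec:algebra}. The claim about $\LRR$ follows from the agreement of
the two theories shown in Section~\ref{sec:theory}.
\end{proof}

In particular, the strongest conjunction of atoms over $X$ that follows from $F$
is
\[
  \bigwedge_{z\in Z}z=0\ \land\ \bigwedge_{p\in N}0\le p\ \land\
  \bigwedge_{b\in B}\Int(b).
\]

\begin{example}
Let $F$ be $x=0\lor x=1\lor x=2$, and let $X=\{x\}$. For $i=0,1,2$, the cube
$x=i$ has $I_i=\ideal{x-i}$ and $K_i=\cone(1,\pm(x-i))$. Modulo $J$, a
polynomial $q(x)$ is congruent to $\sum_i q(i)e_i$. So the normal forms of the
$e_i$ are the Lagrange interpolation polynomials, and
\[
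  \Cn_X(F)=\ideal{x(x-1)(x-2)}+\cone\bigl((x-1)(x-2),\ x(2-x),\ x(x-1)\bigr).
\]
The cone generators are quadratic although every atom of $F$ is linear. Locality
is a property of cubes, which is why disjunction needs a step of its own.
\end{example}

\paragraph{Lazy enumeration of cubes.}
In~\cite{KKZ} the theorem is stated for a loop that generates cubes on demand
(Algorithm~2 there). Its correctness follows at once. The loop keeps a set
$\mathcal D$ of cubes of $F$, initially empty, and a pair $(Z,N)$ representing
$\Cn_X(\bigvee\mathcal D)$. Let $\Phi$ be
$\bigwedge_{z\in Z}z=0\land\bigwedge_{p\in N}0\le p$. While $F$ has a cube $D$
with $D\land\lnot\Phi$ satisfiable, the loop adds $D$ to $\mathcal D$ and
updates the pair. Every cube already in $\mathcal D$ entails $\Phi$, so $D$ is
new and the loop terminates. On exit $F\models\Phi$, and therefore
\[
  \Cn_X(F)\ \supseteq\ \ideal{Z}+\cone(N)
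  =\Cn_X\bigl(\textstyle\bigvee\mathcal D\bigr)\ \supseteq\ \Cn_X(F).
\]

\section{Related Work}\label{sec:related}

\paragraph{The original proof.}
The theories $\LRR$ and $\LIRR$, their decidability, and
Theorem~\ref{thm:main} apart from its third equation are due to Kincaid, Koh,
and Zhu~\cite{KKZ}. So are the ideas of using a quotient ring as a least model
and of alternating integer hulls with implied equations. Our contribution is to
confine that alternation to $V$ and to show, by Lemma~\ref{lem:locality}, that
this is complete.

Several parts of their argument then have no counterpart here. We need no
separate saturation procedure for regular cones (their Algorithm~1). From their
Section~4.1, we need neither the reduction from polynomial lattices to point
lattices, nor the transfer of cutting plane closure along a linear map, nor
inverse images of algebraic cones. Our lattice $L$ never changes, so we also do
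without the upkeep of a reduced lattice basis in their Algorithm~3 and the
induction that justifies it. Lemma~\ref{lem:elim}, by contrast, condenses their
projection and intersection theorems and uses the same ideas. We make no claim
about practical running time, and we do not revisit their comparison with linear
arithmetic or their application to loop invariants.

\paragraph{Combining decision procedures.}
Naming terms and exchanging equations between two solvers is the method of
Nelson and Oppen~\cite{NO79}. Algorithm~\ref{alg:close} follows this pattern,
with members of $V$ as the shared equations. Ghilardi, Nicolini, and
Zucchelli~\cite{GNZ08} study such exchanges between theories that share a
subtheory with an ascending chain condition. Restricting axioms to the terms of
the input is the theme of Sofronie-Stokkermans' local theory
extensions~\cite{Sof05}, from which we borrow the word \emph{locality}. The
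treatment of negative literals in Theorem~\ref{thm:cube} is the usual one for
Horn theories~\cite{McK43,vEK76}. Our proof invokes no theorem from these works.

\paragraph{Ideals and polyhedra.}
Gr\"obner bases and linear inequalities have often been used together to reason
about standard arithmetic~\cite{BRZ05,Tiw05,KCBR18}. The closest in form to
Algorithm~\ref{alg:close} is the wedge domain of Kincaid, Cyphert, Breck, and
Reps~\cite{KCBR18}, which treats non-linear terms as coordinates of a polyhedron
and passes equations between that polyhedron and an ideal. There the exchange is
part of a best-effort inference procedure, without a completeness theorem. The
ideal $J$ of Lemma~\ref{lem:elim} comes from the textbook method for
intersecting several ideals~\cite[Ch.~6]{BW93}.

\paragraph{Consequence-finding.}
Computing the strongest consequence of a given shape is known in program
analysis as symbolic abstraction, and the lazy loop follows the scheme of Reps,
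Sagiv, and Yorsh~\cite{RSY04}. Zhu and Kincaid~\cite{ZK24} use
consequence-finding modulo $\LIRR$ as a subroutine for synthesizing polynomial
ranking functions. The guarantees they require of that subroutine are the first
two equations of Theorem~\ref{thm:main}. Koh and Kincaid~\cite{KK26} study a
related problem for linear integer-real arithmetic, that of computing closed
convex hulls.

\end{document}
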